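\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\renewcommand{\arraystretch}{1.2}

\begin{document}

\title[$(1,2)$-reflective hyperbolic lattices]{Classification of $(1{,}2)$-reflective hyperbolic lattices of rank at least $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all hyperbolic lattices of rank at least $4$ in which the reflections in vectors of norms $1$ and $2$ generate a subgroup of finite index in the automorphism group. The even ones were found by Nikulin and Vinberg. We prove that there are exactly $123$ odd ones. This extends Bogachev's classification of anisotropic lattices of rank $4$ to isotropic lattices and to all higher ranks.
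\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preliminaries}
A \emph{lattice} is a free $\Z$-module of finite rank with a non-degenerate integral symmetric bilinear form. We call $x^2=(x,x)$ the \emph{norm} of $x$. A lattice is \emph{even} if all norms are even, and \emph{odd} otherwise. It is \emph{isotropic} if it has a nonzero vector of norm $0$, and \emph{hyperbolic} if its signature is $(n,1)$. A hyperbolic lattice $L$ defines a Lobachevsky space $\mathbb L^n\subset L\otimes\R$. The group $\mathcal O'(L)$ of automorphisms of $L$ preserving $\mathbb L^n$ is discrete and has finite covolume.

A \emph{root}, or $k$-\emph{root}, is a primitive vector $v$ of norm $k>0$ with $2(v,L)\subset k\Z$. The reflection in its \emph{mirror} $H_v=v^\perp\cap\mathbb L^n$ lies in $\mathcal O'(L)$. We call a root \emph{short} if $k\le2$ and \emph{bad} if $k>2$, and apply the same words to its mirror. Every vector of norm $1$ or $2$ is a root. The short mirrors cut $\mathbb L^n$ into \emph{chambers}, which are fundamental polyhedra for the normal subgroup $W(L)$ generated by the reflections in short roots.

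The lattice $L$ is \emph{$(1,2)$-reflective} if $W(L)$ has finite index in $\mathcal O'(L)$, that is, if the chambers have finite volume. We then write $L\in\cR$. Using all roots, or only $2$-roots, one obtains the notions of a \emph{reflective} and of a \emph{$2$-reflective} lattice.

The $2$-reflective lattices were classified by V.\,V.~Nikulin \cite{Nik81,Nik84} in ranks other than $4$ and by E.\,B.~Vinberg \cite{Vin07} in rank $4$. This settles the question of $(1,2)$-reflectivity for even lattices. Odd unimodular lattices were treated by Vinberg and I.\,M.~Kaplinskaya \cite{Vin72,Vin75,VK78}. D.~Allcock \cite{All12} listed all reflective lattices of rank $3$. In ranks $4$, $5$ and $6$, the maximal reflection groups of isotropic lattices were studied by R.~Scharlau, C.~Walhorn and I.~Turkalj \cite{SW92,Tur17}.

N.\,V.~Bogachev \cite{Bog19} proved that there are exactly four anisotropic $(1,2)$-reflective lattices of rank $4$, two odd and two even. His proof is a computer enumeration based on an estimate for the outermost edge of a polyhedron. The constant in that estimate was later corrected in \cite{Bog23}, where an analogous problem over $\Z[\sqrt2]$ is also solved. Here we drop the anisotropy assumption and allow any rank $\ge4$.

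\subsection{Notation}
We write $[C]$ for the lattice with Gram matrix $C$, $d(L)$ for the determinant of $L$, $L^*$ for its dual, $L(k)$ for $L$ with the form multiplied by $k$, and $sL$ for the orthogonal sum of $s$ copies of $L$. Further,
$$
I_n=n[1],\qquad U=\begin{bmatrix}0&-1\\-1&0\end{bmatrix},\qquad
T=\begin{bmatrix}2&-1&-1\\-1&2&-2\\-1&-2&2\end{bmatrix}.
$$
The standard basis of $U(k)$ is denoted by $c,f$, and a generator of $[-m]$ by $z$. A \emph{root lattice} is an orthogonal sum of the positive definite lattices $A_n$, $D_n$, $E_n$. The letters $e,e'$ denote orthogonal $1$-roots, and $\alpha,\alpha'$ denote $2$-roots. In $A_2$ we use the simple roots $\alpha_1,\alpha_2$, the dual basis $\omega_1,\omega_2$, and $\theta=\alpha_1+\alpha_2=\omega_1+\omega_2$. An \emph{extension} is an integral overlattice of finite index.

\subsection{Main result}

\begin{theorem}\label{main}
An odd hyperbolic lattice of rank at least $4$ is $(1,2)$-reflective if and only if it is isomorphic to one of the $123$ pairwise non-isomorphic lattices in Table~\ref{list}.
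\end{theorem}

\begin{table}[ht]
\caption{The odd $(1,2)$-reflective lattices of rank $\ge4$}\label{list}
\begin{tabular}{r|l|r}
Row&Lattices&Number\\\hline
1&$I_n\oplus[-1]$,\quad $3\le n\le19$&17\\
2&$I_n\oplus sA_1\oplus[-2]$,\quad $n\ge1$, $s\ge0$, $n+s\ge3$, $n+2s\le14$&53\\
3&$I_n\oplus U(2)$,\quad $2\le n\le12$&11\\
4&$I_n\oplus D_4\oplus U(2)$,\quad $1\le n\le6$&6\\
5&$I_n\oplus[-3]$,\quad $3\le n\le8$&6\\
6&$I_n\oplus[-4]$,\quad $3\le n\le9$&7\\
7&$I_n\oplus[-m]$,\quad $n=3,4$, $m=8,16$&4\\
8&$I_3\oplus[-m]$,\quad $m=7,12,15$&3\\
9&$I_n\oplus U(4)$,\quad $n=2,3,4$&3\\
10&$I_n\oplus A_1\oplus U(4)$,\quad $n=1,2$&2\\
11&$I_2\oplus U(3)$,\quad $I_2\oplus U(6)$,\quad $I_2\oplus A_1\oplus[-8]$,&\\
&$[1]\oplus T$,\quad $[1]\oplus A_2\oplus U(2)$&5\\
12&$[1]\oplus R\oplus[-4]$,\quad $R=A_2,A_3,D_4$&3\\
13&$A_2\oplus[3]\oplus[-3]$,\quad $A_3^*(4)\oplus[-1]$,\quad $D_6^*(2)\oplus U(2)$&3
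\end{tabular}
\end{table}

Together with the Nikulin--Vinberg list, this gives all $(1,2)$-reflective hyperbolic lattices of rank $\ge4$. In particular, their rank is at most $20$, and the odd ones of rank $\ge16$ are unimodular. We do not treat rank $3$, where the answer can be read from Allcock's tables.

The only anisotropic entries are Bogachev's lattices $I_3\oplus[-7]$ and $I_3\oplus[-15]$, and they are $2$-reflective. Many isotropic entries are not: examples are $I_2\oplus U(6)$, $[1]\oplus D_4\oplus[-4]$ and $I_9\oplus[-4]$.

The proof is an induction on the rank, in which a $1$-root is split off. The base of the induction is in \S\,\ref{rank4} and the step is in \S\,\ref{allranks}. In \S\,\ref{verify} we check that all entries belong to $\cR$. All computations below can be done by hand. The anisotropic case is included in \S\,\ref{aniso}, so that the proof does not depend on the edge estimate mentioned above.

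\section{Quadratic lattices}

\subsection{Known results}
The \emph{discriminant form} of $L$ is the induced $\Q/\Z$-valued bilinear form on $L^*/L$. The lattice is \emph{$2$-elementary} if $L^*/L\simeq(\Z/2)^a$ with $a\ge0$. The next lemma combines \cite[Corollary~1.16.3]{Nik79} with the criterion for an indefinite genus to have one class \cite[Ch.~15, Theorem~19]{CS}. Isomorphisms stated without comment follow from it.

\begin{lemma}\label{iso}
Let $L$ be an odd hyperbolic lattice of rank $r\ge3$. Suppose that $L$ is $2$-elementary or that $L^*/L$ is generated by $r-2$ elements. Then every odd hyperbolic lattice with the same rank and discriminant form is isomorphic to $L$.
\end{lemma}

We need the following part of the classification of $2$-reflective lattices.

\begin{theorem}[\cite{Nik81,Vin07}; see also {\cite[\S\,3.2]{GN}}]\label{NV}
An even $2$-reflective hyperbolic lattice of rank $\ge4$ is $2$-elementary, or is $U\oplus R$ for a root lattice $R$, or is one of the following:
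\begin{itemize}
\item[(a)] $2A_1\oplus U(3)$, $A_2\oplus U(3)$, $A_2\oplus U(6)$, $A_2\oplus\left[\begin{smallmatrix}0&-3\\-3&2\end{smallmatrix}\right]$, $2A_2\oplus[-6]$, $2A_2\oplus U(3)$;
\item[(b)] the even sublattices of index $2$ in $I_3\oplus[-7]$ and $I_3\oplus[-15]$;
\item[(c)] $A_2\oplus U(2)$, $A_2\oplus[4]\oplus[-4]$, $A_3\oplus[-4]$, $3A_1\oplus[-8]$, $D_4\oplus[-m]$ with $m=4,8,16$, and $R\oplus U(4)$ with $R=2A_1,3A_1,D_4$.
\end{itemize}
Conversely, the lattices in {\rm(a)--(c)} and $U\oplus A_2\oplus D_5$ are $2$-reflective. So are all even $2$-elementary hyperbolic lattices of rank $r\ge4$ with $r+a\le18$, except $U\oplus E_8(2)$.
\end{theorem}

\subsection{Cusp lattices}
Let $c$ be a primitive isotropic vector of a hyperbolic lattice $L$, and let $(c,L)=k\Z$. The \emph{cusp lattice} $K_c=c^\perp/\Z c$ is positive definite, and
\begin{equation}\label{det}
|d(L)|=k^2d(K_c).
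\end{equation}
If $k=1$, then $L$ is the orthogonal sum of $K_c$ and a unimodular plane.

\begin{definition}
A positive definite lattice is called full if its short roots span it over~$\Q$.
\end{definition}

A full lattice is an extension of $I_m\oplus R$ for a root lattice $R$. Hence the full lattices of rank $2$ are $I_2$, $[1]\oplus A_1$, $2A_1$ and $A_2$. A full lattice of rank $3$ has determinant dividing $6$ or $8$, and only $3A_1$ has determinant $8$. If $3^s$ divides the determinant of a full lattice, then its rank is at least $2s$.

\begin{lemma}\label{padic}
Let $L$ be an isotropic hyperbolic lattice of rank $\ge4$ and $p$ an odd prime. If there is $x\in L$ with $p\mid x^2$ and $(x,L)\not\subset p\Z$, then $L$ has a cusp lattice whose determinant has the same $p$-part as $d(L)$.
\end{lemma}

\begin{proof}
By Hensel's lemma, $x$ is congruent modulo $p$ to an isotropic vector of $L\otimes\Z_p$. A smooth quadric with a rational point satisfies weak approximation. So some primitive isotropic $c\in L$ is proportional to $x$ modulo $p$. Then $p\nmid k$ in \eqref{det}.
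\end{proof}

Let $X$ be positive definite and $v\in X$. Taking representatives with zero coefficient of $z$, respectively $f$, we obtain
\begin{align}
K_{v+z}&\simeq\{x\in X\mid(x,v)=0\}&&\text{in }X\oplus[-m],\text{ if }v^2=m,\label{c1}\\
K_{v+c+f}&\simeq\{x\in X\mid(x,v)\in k\Z\}&&\text{in }X\oplus U(k),\text{ if }v^2=2k.\label{c2}
\end{align}
Suppose that $X=I_n\oplus Y$ with $Y$ even, and write $v=(v_1,\dots,v_n;y)$. Let $v'\in I_n$ be obtained by keeping only those $v_i$ whose absolute value is maximal. We call $v$ \emph{mixed} if $v'\ne0$ and $v'\ne v$.

\begin{lemma}\label{mixed}
If $X$ has a mixed vector of norm $m$, then $X\oplus[-m]$ has a cusp lattice that is not full. If $m=8$, the same holds for $X\oplus U(4)$.
\end{lemma}

\begin{proof}
Each short root of $X$ lies in $I_n$ or in $Y$. If it is orthogonal to $v$, it is therefore orthogonal to $v'$. So the lattice \eqref{c1} is not full. If $v^2=8$, then $|(r,v)|<4$ for all short roots $r$, because $v$ is not proportional to $r$. Thus all short roots of \eqref{c2} are orthogonal to $v$.
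\end{proof}

\section{Methods of testing $(1,2)$-reflectivity}

\subsection{Necessary conditions}
The following principles are well known. For (ii) see \cite{Vin75,Nik81,SW92}, and for the idea of (iii) see \cite{Bug92}.

\begin{lemma}\label{nec}
Let $L\in\cR$. Then
\begin{itemize}
\item[(i)] every extension of $L$ belongs to $\cR$;
\item[(ii)] every cusp lattice of $L$ is full;
\item[(iii)] if $L=X\oplus M$ with $M$ hyperbolic of rank $\ge3$, then $M\in\cR$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Short roots of $L$ remain short roots in an extension.

(ii) A primitive isotropic vector $c$ is a cusp of $\mathcal O'(L)$, hence of $W(L)$, and so it is an ideal vertex of a chamber. The walls through this vertex bound a compact polyhedron on a horosphere. Their roots therefore span $K_c\otimes\Q$.

(iii) Suppose that the mirror of a short root $x+r$, with $x\in X$ and $r\in M$, meets the Lobachevsky space of $M$ without containing it. Then $0<r^2\le2$. Hence every chamber of $M$ lies in a plane section of a closed chamber of $L$. Such a section is the convex hull of finitely many ordinary and ideal points, so it has finite volume.
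\end{proof}

\subsection{Bad reflections}
The next lemma is a form of Vinberg's method of bad reflections (\cite{Vin07}, \cite[\S\,4]{Bog19}).

\begin{lemma}\label{bad}
{\rm(i)} If two disjoint bad mirrors meet the interior of the same chamber, then $L\notin\cR$.

{\rm(ii)} Suppose that finitely many mirrors bound a convex polyhedron $Q$ of finite volume, and that the bad ones among them have a common point in $\mathbb L^n$. Then $L\in\cR$.
\end{lemma}

\begin{proof}
(i) The group $\mathcal O'(L)$ permutes the chambers, so both reflections preserve the given chamber. They generate an infinite group, which injects into $\mathcal O'(L)/W(L)$.

(ii) Let $\Gamma$ be generated by the reflections in the given mirrors. In any $\Gamma$-orbit, a point nearest to a fixed interior point of $Q$ lies in $Q$. So $\Gamma$ has finite covolume. It is contained in $W(L)\Delta$, where $\Delta$ is the finite group generated by the given bad reflections.
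\end{proof}

\subsection{Coordinates at a cusp}\label{coord}
As in Conway's use of Vinberg's algorithm \cite[Ch.~27]{CS}, we view the mirrors from a point at infinity. Let $c$ and $k$ be as in \eqref{det}, and identify $K=K_c$ with a complement to $\Z c$ in $c^\perp$. Choose $f\in L$ with $(c,f)=-k$. Put $j=f^2$, and define $\gamma\in K^*$ by $(x,\gamma)=(x,f)$ for $x\in K$. We write $L=\Lambda(K,\gamma;k,j)$. A vector $v=x+bf+ac$ has norm
$$
v^2=x^2+2b(x,\gamma)+jb^2-2kab.
$$
Its products with $c$, with $f$ and with $x'\in K$ are $-kb$, $(x,\gamma)+jb-ka$ and $(x+b\gamma,x')$. These formulas verify that the vectors listed below are roots.

By changing the choices we may alter $\gamma$ by any element of $K+kK^*$. With $\gamma$ fixed, only $j\bmod2k$ matters. Moreover, for $x_0\in K\cap kK^*$ the substitution $f\mapsto f+x_0$, $x\mapsto x+k^{-1}(x,x_0)c$ preserves $\gamma$ and gives
\begin{equation}\label{shift}
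j\mapsto j+x_0^2+2(x_0,\gamma).
\end{equation}
If $\gamma=0$, then $L=K\oplus U(k)$ for $j=0$, and $L=K\oplus[j]\oplus[-k^2/j]$ for $j\mid k$. Adjoining $(k'/k)c$ and using Lemma~\ref{nec}(i), we get
\begin{equation}\label{desc}
\Lambda(K,\gamma;k,j)\in\cR,\quad k'\mid k\quad\Longrightarrow\quad\Lambda(K,\gamma;k',j)\in\cR.
\end{equation}

We use the upper half-space model with $c$ at infinity. The boundary point $y\in K\otimes\R$ corresponds to the isotropic vector $u\in y+f+\R c$. Since $(x-by)^2=(v-bu)^2=v^2-2b(v,u)$, the mirror of a root $v$ with $b>0$ is the hemisphere with
$$
\text{centre } x/b\qquad\text{and radius }\rho_v=\sqrt{v^2}/b.
$$
For $b=0$ it is the vertical hyperplane $(y+\gamma,x)=ka$.

If $K$ is full, the vertical short mirrors cut $K\otimes\R$ into bounded \emph{alcoves}. Fix a closed alcove $\Pi$. The points over $\Pi$ lying above all short hemispheres form a chamber $P$. We call a bad root with $b>0$ \emph{visible} if its centre lies in $\Pi$ and the top of its hemisphere lies strictly outside every short hemisphere. The mirror of a visible root meets the interior of $P$. So does any vertical bad mirror crossing the interior of $\Pi$.

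A short root $r$ hides the top of $H_v$ only if
\begin{equation}\label{hide}
\rho_r>\rho_v\quad\text{and}\quad(\text{distance between the centres})^2\le\rho_r^2-\rho_v^2.
\end{equation}
It suffices to test roots $r$ with centre in $\Pi$, since reflecting a centre into $\Pi$ does not increase its distance from points of $\Pi$. The radius $\rho_r$ is $\sqrt2$, $1$, $1/\sqrt2$, or at most $1/2$. In particular, no test is needed if $\rho_v\ge\sqrt2$.

\section{Candidate lattices of rank $4$}\label{rank4}

\subsection{Isotropic lattices}

\begin{proposition}\label{p-iso}
An isotropic lattice $L\in\cR$ of rank $4$ with a $1$-root occurs in Table~\ref{list}.
\end{proposition}

\begin{proof}
Let $e$ be a $1$-root. If $e^\perp$ is isotropic, choose $c\in e^\perp$. Then $K=K_c$ is $I_2$ or $[1]\oplus A_1$. Otherwise $K\otimes\Q$ does not represent $1$, by Witt's theorem, and so $K=A_2$. Write $L=\Lambda(K,\gamma;k,j)$. In the three cases we take for $\Pi$
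$$
\operatorname{conv}\bigl(0,ke,\tfrac k2(e+e')\bigr),\qquad
\{0\le(y,e)\le k,\ 0\le(y+\gamma,\alpha)\le k\},\qquad
\operatorname{conv}(0,k\omega_1,k\omega_2).
$$
Here $\gamma=0$ in the first case and $\gamma\in\{0,\alpha/2\}$ in the second. In the third case the alcove is only needed for $\gamma=0$. If $K=A_2$, then $j$ is odd and $v^2\equiv b\pmod2$, so all short hemispheres have radius at most $1$.

Each row of Table~\ref{pairs} gives two bad roots with centres in $\Pi$, their squared radii, and the squared distance $\delta^2$ between the centres. The roots are visible because of the size of their radii, and their mirrors are disjoint. By Lemma~\ref{bad}(i), these lattices are not in $\cR$.

\begin{table}[ht]\small
\caption{Pairs of disjoint bad mirrors ($\gamma=0$)}\label{pairs}
\begin{tabular}{c|c|c|c|c|c}
$K$&$(k,j)$&$v$&$v'$&$\rho_v^2,\rho_{v'}^2$&$\delta^2$\\\hline
$I_2$&$(k,0)$, odd $k\ge7$&$f-c$&$ke+f+\frac{k-1}2c$&$2k,k$&$k^2$\\
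$I_2$&$(9,3)$&$f$&$3e+3e'+f+c$&$3,3$&$18$\\
$I_2$&$(9,6)$&$f$&$6e+f+2c$&$6,6$&$36$\\
$[1]\oplus A_1$&$(k,0)$, odd $k\ge5$&$k\alpha+2f+\frac{k-1}2c$&$ke+f+\frac{k-1}2c$&$\frac k2,k$&$\frac32k^2$\\
$A_2$&$(3,-1)$&$3f-c$&$9\omega_1+3f+2c$&$1,1$&$6$\\
$A_2$&$(k,k)$, $k\equiv5\ (6)$&$3k\omega_1+3f+(k+1)c$&$v+3k(\omega_2-\omega_1)$&$\frac k3,\frac k3$&$\frac23k^2$\\
$A_2$&$(4,3)$&$4f+c$&$8\theta+4f+5c$&$1,1$&$8$\\
$A_2$&$(4,5)$&$2f+c$&$4\theta+2f+3c$&$1,1$&$8$\\
$A_2$&$(4,7)$&$6\omega_1+2f+3c$&$6\omega_2+2f+3c$&$1,1$&$6$
\end{tabular}
\end{table}

\emph{Step 1: odd prime divisors $p$ of $k$.} No full binary lattice has determinant divisible by $p^2$. By Lemma~\ref{padic}, the quotient of $L/pL$ by its radical is anisotropic. In particular, its dimension is at most $2$. By \eqref{desc} we may take $k=p$.

Let $(K,p)=(A_2,3)$. If $\gamma\notin K$, then $K+\Z f$ has determinant $3(j-\gamma^2)$, which is prime to $3$; this is impossible. So $\gamma=0$. The vector $f+\alpha_1$ shows that $j\not\equiv1\pmod3$. Also $3\nmid j$, since otherwise no norm is $1$ modulo $3$. Thus $j\equiv-1\pmod6$, which Table~\ref{pairs} excludes.

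In all other cases $p\nmid d(K)$, so we may take $\gamma=0$. Then $p\mid j$ and $K/pK$ is anisotropic. For $K=A_2$ this gives $j=p$ and $p\equiv5\pmod6$, which is excluded. For the other two lattices we can make $j=0$, using \eqref{shift} with $x_0=pe$. Anisotropy gives $p\ne5$ for $I_2$ and $p\ne3$ for $[1]\oplus A_1$. Table~\ref{pairs} then leaves only $K=I_2$, $p=3$, $3\mid j$. In this case $9\nmid k$: for $k=9$, \eqref{shift} reduces $j$ to $0$, $3$ or $6$, and the table applies again.

So $k$ is a power of $2$, or else $K=I_2$, $3\mid j$ and $k/3$ is a power of $2$.

\emph{Step 2: $K=A_2$.} Now $\gamma=0$. We show that $4\nmid k$. By \eqref{desc} and Table~\ref{pairs}, it remains to exclude $(k,j)=(4,1)$. The $6$-root $18\omega_1+3\omega_2+6f+6c$ has centre $y_0=3\omega_1+\frac12\omega_2$ and squared radius $1/6$. The larger short hemispheres with centres in $\Pi$ are those of radius $1$ about $0$ and $2\theta$, and those of radius $1/\sqrt2$ about $2\omega_1+\frac12\omega_2$ and $\frac12\omega_1+2\omega_2$. The squared distance from $y_0$ is at least $7/6$ for the first two centres and at least $2/3$ for the last two. So the root is visible. Its mirror misses the vertical mirror of the $6$-root $\alpha_1-\alpha_2$, which bisects $\Pi$ and lies at distance $5/(2\sqrt6)$ from $y_0$. Lemma~\ref{bad}(i) applies.

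The remaining pairs $(1,1)$, $(2,1)$, $(2,-1)$ give $I_3\oplus[-3]$, $[1]\oplus A_2\oplus[-4]$ and $A_2\oplus[4]\oplus[-1]\simeq I_3\oplus[-12]$.

\emph{Step 3: $K=I_2$ or $[1]\oplus A_1$.} For even $k$, the vector $2e+c$ is a $4$-root. Its mirror $(y,e)=k/2$ crosses $\Pi$. Table~\ref{single} lists bad roots with centres in $\Pi$ whose mirrors do not meet this one.

\begin{table}[ht]\small
\caption{Bad mirrors disjoint from $H_{2e+c}$ ($k$ even)}\label{single}
\begin{tabular}{c|c|c|c|c|c|c}
&$K$&$\gamma$&$(k,j)$&$v$&centre&$\rho_v^2$\\\hline
A&both&$0$&$(k,k)$, $k\ge4$&$f$&$0$&$k$\\
B&both&$0$&$(k,0)$, $k\ge8$&$f-c$&$0$&$2k$\\
C&both&$0$&$(k,k+m)$, $m\ge1$, $2m\mid k$&$2f+c$&$0$&$m$\\
D&$I_2$&$0$&$(8,j)$, $j=1,2$&$4e+4e'+2f+c$&$2e+2e'$&$j$\\
E&$[1]\oplus A_1$&$0$&$(2,1)$&$2\alpha+2f+c$&$\alpha$&$1$\\
F&$[1]\oplus A_1$&$0$&$(4,2)$&$\alpha+f$&$\alpha$&$4$\\
G&$[1]\oplus A_1$&$\alpha/2$&$(4,5)$&$2f+c$&$0$&$1$\\
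H&$[1]\oplus A_1$&$\alpha/2$&$(4,6)$&$2e+4f+3c$&$e/2$&$1/4$
\end{tabular}
\end{table}

We check visibility by \eqref{hide}. If $\rho_v=1$, a hiding root would be a $2$-root $x+f+ac$ with $x$ within distance $1$ of the centre. The norms of such vectors modulo $2k$ are $k+1,k+2$ in rows C and G, $6,9,14$ in row D, and $3,0$ in row E. None is $2$. In row H, a hiding root would have $b=1$ and $x\in\{0,e\}$, or $b=2$ and $x\in\{0,e,2e\}$. The norms are then $6,7$ modulo $8$, or $8,9,12$ modulo $16$. So all these roots are visible, and the lattices of Table~\ref{single} are not in $\cR$.

We now apply \eqref{desc} repeatedly. Let $K=I_2$. Odd $k$ gives $I_3\oplus[-1]$ and $I_2\oplus U(3)$. Row C excludes $(2,3)$. Rows A and C then leave only $j=0,1,2$ for $k=4$, and only $j=0$ for $k=6$. Next, rows A--D exclude $k=8$, and rows A and B exclude $k=12$. We are left with
$$
I_2\oplus U(k)\ \ (k=2,4,6),\qquad I_3\oplus[-k^2],\quad I_2\oplus A_1\oplus[-k^2/2]\ \ (k=2,4).
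$$

Let $K=[1]\oplus A_1$ and $\gamma=0$. For $k=1$ we get $I_3\oplus[-2]$. For even $k$, rows C and E force $j$ to be even. Both remaining lattices with $k=2$ are isomorphic to $[1]\oplus2A_1\oplus[-2]$. For $k=4$, rows A, C and F leave only $[1]\oplus A_1\oplus U(4)$. Rows A and B then exclude $k=8$.

Finally, let $\gamma=\alpha/2$ and let $k$ be even. For $(k,j)=(2,0)$ and $(2,-1)$, the isotropic vectors $f$ and $f+e$, respectively, have product $1$ with $\alpha$. Their cusp lattices have determinant $8$ and are not full. The pair $(2,1)$ gives $I_3\oplus[-8]$, since $\alpha$ and $f$ span $I_2$. The pair $(2,2)$ gives $[1]\oplus T$ in the basis $e,f,-\alpha,\alpha+c$. For $k=4$ we thus have $j\equiv1,2\pmod4$. By \eqref{shift} with $x_0=2\alpha$ we may take $j=5$ or $6$, and rows G and H exclude these values.
\end{proof}

\subsection{Anisotropic lattices}\label{aniso}
The following statement is due to Bogachev \cite{Bog19}. Our proof uses a short side of a polygon, in the manner of \cite{Nik84,All12}. It also uses two known facts: $I_3\oplus[-p]$ is not reflective for $p=23,31,47$ (see \cite{Mark15}), and $I_2\oplus[5]\oplus[-3]\notin\cR$ (its polyhedron is given in \cite[\S\,6]{Bog19}).

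\begin{proposition}\label{p-an}
An anisotropic lattice $L\in\cR$ of rank $4$ with a $1$-root is isomorphic to $I_3\oplus[-7]$ or $I_3\oplus[-15]$.
\end{proposition}

\begin{proof}
Write $L=[1]\oplus M$. By Lemma~\ref{nec}(iii), a chamber of $M$ is a compact polygon. The roots at one of its vertices span a full binary lattice $K$, and $[1]\oplus K$ is isotropic over $\Q_p$ for all odd $p$. So $L$ is anisotropic over $\Q_2$, and $d(L)$ is a $2$-adic square.

Move all sides of the polygon inwards at unit speed. A side that disappears first has the property that the bisectors of its two angles meet. Let $r_2$ be the outward root of this side, and $r_1,r_3$ those of its neighbours. Put $n_i=r_i^2$, $p=-(r_1,r_2)$, $q=-(r_2,r_3)$ and $t=-(r_1,r_3)\ge0$. Then $p,q\in\{0,1\}$. Two adjacent sides cannot both have $1$-roots, since the difference of these would be a $2$-root whose mirror cuts the polygon.

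Let $u_i=r_i/\sqrt{n_i}$, and let $\kappa,\kappa'$ be the cosines of the two angles. The normals $u_1-u_2$ and $u_3-u_2$ to the bisectors span a positive definite plane. Hence
$$
t<\sqrt{n_1n_3}\,\Bigl(1+\kappa+\kappa'+2\sqrt{(1+\kappa)(1+\kappa')}\Bigr).
$$
The sublattice $L'=[1]\oplus\langle r_1,r_2,r_3\rangle$ has determinant $-m$, where
$$
m=n_2t^2+2pqt+n_1q^2+n_3p^2-n_1n_2n_3,
$$
and $m$ must have the form $4^i(8l+7)$. Up to symmetry, the possibilities are as follows.
$$
\begin{array}{c|c|c||c|c|c}
(n_1,n_2,n_3;p,q)&t\le&m&(n_1,n_2,n_3;p,q)&t\le&m\\\hline
(2,1,2;0,1)&8&7,23,47&(2,1,2;0,0)&5&-\\
(2,1,2;1,1)&11&15,63,143&(1,2,1;0,0)&2&-\\
(1,2,1;0,1)&4&7,31&(1,2,2;0,0)&4&28\\
(2,2,1;0,1)&6&-&(2,2,2;0,0)&5&-\\
(1,2,1;1,1)&5&60&(1,2,2;0,1)&5&15,47\\
(1,2,2;1,1)&7&23,39,111&(2,2,2;0,1)&7&92\\
&&&(2,2,2;1,1)&9&-
\end{array}
$$
In the left half, two of the roots span $I_2$, so $L'\simeq I_3\oplus[-m]$. In the right half, the values $m=28,15,47$ give $I_2\oplus A_1\oplus[-14]$, $I_2\oplus[5]\oplus[-3]$ and $I_3\oplus[-47]$. For $m=92$, adjoining $(r_1+r_2)/2$ gives the only proper extension, $I_3\oplus[-23]$. For $m=28,60,63$, the only proper extension is one of the two lattices in the statement. By the facts quoted above and Lemma~\ref{nec}(i), it remains to exclude the six lattices below. The last one is isomorphic to $I_3\oplus[-39]$.
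$$
\begin{array}{c|c|c|c|c}
L&v&v'&v^2,\,v'^2&(v,v')\\\hline
I_2\oplus A_1\oplus[-14]&4e+\alpha+z&3\alpha+z&4,\,4&-8\\
I_3\oplus[-60]&(8,0,0)+z&(6,6,0)+z&4,\,12&-12\\
I_3\oplus[-63]&(9,0,0)+z&(45,45,0)+8z&18,\,18&-99\\
I_3\oplus[-111]&(9,6,0)+z&(21,3,0)+2z&6,\,6&-15\\
I_3\oplus[-143]&(13,0,0)+z&(33,33,11)+4z&26,\,11&-143\\
{}[1]\oplus A_2\oplus[-13]&13\theta+5z&65e+18z&13,\,13&-1170
\end{array}
$$
In each row, $v$ and $v'$ are bad roots with disjoint mirrors. Their components in $z^\perp$ lie in the standard closed Weyl chamber of $z^\perp$. Let $P$ be the corresponding chamber of $L$ at the point $z$. To see that $H_v$ meets the interior of $P$, it suffices to show that no short mirror avoiding $z$ meets the perpendicular from $z$ to $H_v$. This holds if $(v,r)\le0$ for every short root $r=x+hz$, $h>0$, whose mirror is closer to $z$ than $H_v$. The same applies to $v'$.

The distance from $z$ to the mirror of a root $x+hz$ increases with the ratio of $h^2$ to its norm. So only the following inequalities have to be checked:
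\begin{itemize}
\item in the third row, $5(x_1+x_2)\le56h$ for $h\le2$;
\item in the fourth row, $7x_1+x_2\le74$ for $h=1$;
\item in the fifth row, $3x_1+3x_2+x_3\le52$ for $h=1$;
\item in the sixth row, $(x,\theta)\le5$ for $h=1$, and $5(x,e)\le18h$ for $h\le7$.
\end{itemize}
All of them follow from $x^2\le|z^2|h^2+2$ and the integrality of $x$. Now apply Lemma~\ref{bad}(i).
\end{proof}

\section{Candidate lattices of arbitrary rank}\label{allranks}

In this section $L\in\cR$ is an odd lattice of rank $r\ge4$.

\subsection{The $2$-elementary lattices}

\begin{proposition}\label{p-2el}
If $L$ is $2$-elementary, then it occurs in rows $1$--$4$ of Table~\ref{list} or is isomorphic to $D_6^*(2)\oplus U(2)$.
\end{proposition}

\begin{proof}
Let $L^*/L\simeq(\Z/2)^a$. As $L$ is odd, $a<r$. By Lemma~\ref{iso}, $L$ is determined by $r$, $a$, and whether its discriminant form is alternating. For $a=0$ we use the theorem that $I_n\oplus[-1]$ is reflective exactly for $n\le19$ \cite{Vin72,Vin75,VK78}. All roots of this lattice are short.

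If the form is not alternating, then $L\simeq I_n\oplus sA_1\oplus[-2]$ with $n\ge1$. By Lemma~\ref{nec}(iii), it suffices to exclude $n+2s=15$. In $I_{15}\oplus[-2]$ take the isotropic vector $u=v+3z$, where $v=(2,1,\dots,1)$. Up to sign and modulo $u$, a short root in $u^\perp$ has the form $x$ or $x+z$ with $x\in I_{15}$. The second case would give $6=(x,v)\le x^2+1\le5$. So the short roots of $K_u$ span $A_{13}$, and $K_u$ is not full. For $s\le7$, the lattice $I_{15-2s}\oplus sA_1\oplus[-2]$ is the orthogonal complement of $s$ mutually orthogonal roots of this $A_{13}$. Its cusp lattice at $u$ is not full either, since otherwise $K_u$ would be.

Let the form be alternating, so that $a\ge2$ is even. Then $L^*(2)$ is an even $2$-elementary lattice of determinant $-2^{r-a}$. Its discriminant form is not alternating, since $L$ is odd, and so it is diagonalizable. By Milgram's formula, $r-2$ is congruent modulo $8$ to a sum of $r-a$ terms $\pm1$. This excludes $(r,a)=(5,4),(6,4),(7,6)$. The pair $(8,6)$ gives $D_6^*(2)\oplus U(2)$. If $a\ge6$ and $r\ge9$, then $L$ has an extension with $a=6$, isomorphic to $I_{r-9}\oplus E_7^*(2)\oplus U$. This contradicts Lemma~\ref{nec}, because $E_7^*(2)$ has minimal norm $3$.

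There remain the series $I_n\oplus U(2)$ and $I_n\oplus D_4\oplus U(2)$. We must exclude $X\oplus U(2)$ for $X=I_{13}$ and $X=I_7\oplus D_4$. Take, respectively,
$$
v=(2,1,\dots,1),\qquad v=(2,1,1,1,1,1,1;\,2,1,1,0).
$$
Then $v^2=16$, and $|(v,x)|\le3$ for every short root $x$ of $X$. The vector $u=v+2c+2f$ is isotropic. Let $x+b_1c+b_2f$ be a short root in $u^\perp$, so that $(x,v)=4(b_1+b_2)$. Up to sign and modulo $u$, we have $b_1+b_2\in\{0,1,2\}$. If $b_1\ne b_2$, then $b_1b_2\le0$. Since $x^2\le2+4b_1b_2$, this forces $b_1b_2=0$. Then $x$ is a short root with $(x,v)\ge4$, a contradiction. So all short roots of $K_u$ are orthogonal to $c-f\in K_u$, and $K_u$ is not full.
\end{proof}

\subsection{Lattices without $1$-roots}

\begin{proposition}\label{p-no}
If $L$ has no $1$-roots, then it occurs in row $13$ of Table~\ref{list}.
\end{proposition}

\begin{proof}
By Proposition~\ref{p-2el}, we may assume that $L$ is not $2$-elementary. Its even sublattice $L_0$ has the same short roots as $L$, so $L_0$ is $2$-reflective, and it is not $2$-elementary. We have $L=L_0\cup(g+L_0)$, where $g\in L_0^*$ has odd norm and $2g\in L_0$. We go through Theorem~\ref{NV}.

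An odd lattice containing $U$ has a $1$-root, so $L_0\ne U\oplus R$. In case (a), only $2A_1\oplus U(3)$ and $A_2\oplus U(6)$ have determinant divisible by $4$. They give $I_2\oplus U(3)$, which has a $1$-root, and $A_2\oplus[3]\oplus[-3]$. In case (b), Lemma~\ref{iso} gives $I_3\oplus[-7]$ or $I_3\oplus[-15]$, which have $1$-roots.

In case (c), write $L_0=R\oplus N$, where $R$ is the displayed root lattice, and accordingly $g=g_1+g_2$. Changing $g_2$ modulo $N$, we may assume that $g_2^2\in\{0,\pm1,-2,-4\}$, where $-4$ occurs only for $R=D_4$. If $g_1\in R$, then $g_2^2=\pm1$, and $g_2$ or $g_2+\alpha$ is a $1$-root. Otherwise $R\ne A_2$, all norms in $g_1+R$ are odd, and $g_2^2$ is even. The class $g_1+R$ contains a vector of norm $1$, one of norm $3$ unless $R=2A_1$, and one of norm $5$ if $R=D_4$. So $L$ has a $1$-root unless $L_0=2A_1\oplus U(4)$ and $g=(\alpha+\alpha'+c+f)/2$. In that case $g^2=-1$, and the basis $\alpha+g$, $2g-c$, $\alpha'+g$ of $g^\perp$ has the Gram matrix of $A_3^*(4)$.
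\end{proof}

\subsection{Induction on the rank}

\begin{proposition}\label{p-all}
Every odd lattice $L\in\cR$ of rank $r\ge4$ occurs in Table~\ref{list}.
\end{proposition}

\begin{proof}
By Propositions~\ref{p-iso}--\ref{p-no}, we may assume that $r\ge5$ and $L=[1]\oplus M$, with $M$ not $2$-elementary. Then $L$ is isotropic and $M\in\cR$. If $M$ is even, it is described by Theorem~\ref{NV}. If $M$ is odd, it occurs in rows 5--13 by induction. We show that either $L$ is in the table or $L$ has a cusp lattice that is not full.

\emph{Case 1: $M$ is anisotropic.} Then $|d(M)|\in\{7,15,28,60\}$. By \eqref{det}, every cusp lattice of $L$ has determinant divisible by $5$ or $7$. It has rank $3$, so it is not full.

\emph{Case 2: $M$ is in Theorem~\ref{NV}(a), or is $I_2\oplus U(3)$, $I_2\oplus U(6)$ or $A_2\oplus[3]\oplus[-3]$.} Apply Lemma~\ref{padic} with $p=3$ to $e+\alpha$, where $e$ generates $[1]$ and $\alpha\in M$. We get a cusp lattice of rank $3$, $4$ or $5$ whose determinant is divisible by $3^2$, $3^3$ or $3^4$, respectively. It is not full.

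\emph{Case 3: $M=U\oplus R$, or $M$ is in row $5$ or $6$.} The lattice $R$ has a component $A_n$ with $n\ge2$, or $D_n$ with $n$ odd, or $E_6$. By Lemma~\ref{iso},
\begin{gather*}
[1]\oplus U\oplus A_n\simeq I_{n+2}\oplus[-n-1],\qquad [1]\oplus U\oplus E_6\simeq U\oplus I_6\oplus[3],\\
[1]\oplus U\oplus D_n\simeq\begin{cases}U\oplus I_n\oplus[4],&n\equiv1\pmod4,\\ I_{n+2}\oplus[-4],&n\equiv3\pmod4.\end{cases}
\end{gather*}
A cusp lattice with a summand $[3]$ or $[4]$ is not full. So $L\simeq I_n\oplus R'\oplus[-m]$, where $n>m\ge3$ and $R'$ is a root lattice. If $m\ge5$, there is a mixed vector $(2,1,\dots,1,0,\dots,0)$ of norm $m$. If $R'\ne0$, there is a mixed vector $(1,\dots,1,0,\dots,0;\alpha)$ of norm $m$. By Lemma~\ref{mixed}, $L$ must be $I_n\oplus[-3]$ or $I_n\oplus[-4]$. The same is true if $M$ is in row 5 or 6. Finally,
$$
I_9\oplus[-3]\simeq[1]\oplus E_8\oplus[-3],\qquad I_{10}\oplus[-4]\simeq I_2\oplus E_8\oplus[-4]
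$$
are excluded by the mixed vectors $(1;\alpha)$ and $(1,1;\alpha)$. By Lemma~\ref{nec}(iii), $L$ is in row 5 or 6.

\emph{Case 4: the remaining lattices from Theorem~\ref{NV}(c) and rows $7$--$13$.} Suppose that $L$ is not in Table~\ref{list}. With four exceptions, Lemma~\ref{mixed} applies as follows.
$$
\begin{array}{l|l}
L&\text{mixed vector}\\\hline
I_5\oplus[-8],\quad I_5\oplus U(4)&(2,1,1,1,1)\\
I_5\oplus[-16]&(3,2,1,1,1)\\
I_4\oplus[-12]&(3,1,1,1)\\
I_3\oplus A_1\oplus[-8],\quad I_3\oplus A_1\oplus U(4)&(2,1,1;\alpha)\\
I_2\oplus R\oplus[-4],\quad R=A_2,A_3,D_4&(1,1;\alpha)\\
{}[1]\oplus R\oplus[-8],\quad R=3A_1,D_4&(2;y),\ y^2=4\\
{}[1]\oplus R\oplus U(4),\quad R=2A_1,3A_1,D_4&(2;y),\ y^2=4\\
{}[1]\oplus D_4\oplus[-16]&(2;2,2,2,0)
\end{array}
$$
Each of the four exceptions also has a cusp lattice that is not full.
\begin{itemize}
\item For $[1]\oplus A_2\oplus[4]\oplus[-4]$, formula \eqref{c1} with $v=2e$ gives $A_2\oplus[4]$.
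\item For $[1]\oplus A_3^*(4)\oplus[-1]$, formula \eqref{c1} with $v=e$ gives $A_3^*(4)$, of minimal norm $3$.
\item For $I_2\oplus A_2\oplus U(2)$, formula \eqref{c2} with $v=e+e'+\alpha$ gives a lattice of rank $4$ whose only short roots are $\pm e\pm e'$ and $\pm\alpha$.
\item In $I_2\oplus T=\Lambda(I_2\oplus A_1,\alpha/2;2,2)$, the isotropic vector $e+e'+f+c$ has product $1$ with $e$. Its cusp lattice has rank $3$ and discriminant group $T^*/T\simeq\Z/8$.\qedhere
\end{itemize}
\end{proof}

\section{Verification of $(1,2)$-reflectivity and proof of Theorem~\ref{main}}\label{verify}

\begin{proposition}\label{six}
The following lattices are $(1,2)$-reflective:
\begin{gather*}
[1]\oplus T,\qquad[1]\oplus A_2\oplus U(2),\qquad I_2\oplus U(6),\\
[1]\oplus A_3\oplus[-4],\qquad[1]\oplus D_4\oplus[-4],\qquad I_9\oplus[-4].
\end{gather*}
\end{proposition}

\begin{proof}
We use the coordinates of \S\,\ref{coord}. In each case we give a polytope $\Sigma$ bounded by vertical mirrors, and one or two roots whose closed balls in $K\otimes\R$ cover $\Sigma$. The region over $\Sigma$ and above their hemispheres is a convex polyhedron with finitely many faces. Its boundary at infinity has empty interior, so its volume is finite. It then remains to check the condition on bad mirrors in Lemma~\ref{bad}(ii).

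Write $B(h,s)$ for the closed ball with centre $h$ and squared radius $s$. If the spheres bounding $B$ and $B'$ are orthogonal, then $B\cup B'$ contains the convex hull of $B$ and the centre of $B'$. Indeed, the tangent segments from that centre to $B$ are radii of $B'$. Both balls in each of the cases (3)--(5) below are bounded by orthogonal spheres.

(1) For $[1]\oplus T=\Lambda([1]\oplus A_1,\alpha/2;2,2)$, take $\Sigma=\{0\le(y,e)\le1,\ |(y,\alpha)|\le1\}$. It lies in the ball $B(0,2)$ of the $2$-root $f$. The only bad root involved is $2e+c$.

(2) For $[1]\oplus A_2\oplus U(2)$, take $\Sigma=[0,e]\times\operatorname{conv}(0,2\omega_1,2\omega_2)$. On it $y^2\le11/3$, so it lies in the ball $B(0,4)$ of $f-c$. The two bad mirrors, those of $2e+c$ and $f-c$, intersect.

(3) For $I_2\oplus U(6)$, take the triangle with vertices $0$, $(3,0)$ and $h=(3,3)$. The roots $f-c$ and $h+f+c$ give the balls $B(0,12)$ and $B(h,6)$. The first contains all vertices except $h$. The bad mirrors are these two hemispheres and the plane $y_1=3$. They all contain the point at height $\sqrt2$ over $(3,1)$.

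(4) Consider $[1]\oplus R\oplus[-4]=\Lambda(R,0;2,1)$, with $R=D_3=A_3$ or $R=D_4$ in the usual coordinates. Every $\lambda\in R$ of norm $4$ lies in $2R^*$, so all vectors $\lambda+ac$ are $4$-roots. We may therefore take, respectively,
$$
\Sigma=\{1\ge y_1\ge y_2\ge y_3\ge0\},\qquad
\Sigma=\{1\ge y_1\ge y_2+y_3+y_4,\ y_2\ge y_3\ge y_4\ge0\}.
$$
The nonzero vertices are $(1,0,0)$, $h=(1,1,0)$, $(1,1,1)$ in the first case, and $(1,0,0,0)$, $h=(1,1,0,0)$, $(1,\frac12,\frac12,0)$, $(1,\frac13,\frac13,\frac13)$ in the second. They lie in the ball $B(h,1)$ of the $4$-root $2h+2f+c$. The $1$-root $f$ gives the ball $B(0,1)$. All bad mirrors involved contain the point at height $1$ over $h$.

(5) For $I_9\oplus[-4]\simeq I_5\oplus D_3\oplus U$, let $\Sigma$ be the alcove. It is the product of the simplices with vertices
$$
0,\ \ e_1,\ \ \tfrac12(e_1+\dots+e_i)\ \ (2\le i\le5)\qquad\text{and}\qquad0,\ \ (1,0,0),\ \ (\tfrac12,\tfrac12,\pm\tfrac12),
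$$
where $e_1,\dots,e_5$ is the standard basis of $I_5$. All its vertices lie in the ball $B(0,2)$ of the $2$-root $f-c$, except $h=(\frac12,\dots,\frac12;1,0,0)$, which has norm $9/4$. The $1$-root $2h+2f+2c$ gives the ball $B(h,1/4)$. No bad mirrors are involved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Necessity is Proposition~\ref{p-all}. For sufficiency, Lemma~\ref{nec}(iii) allows us to consider only the largest $n$ in each series. Row 1 is covered by \cite{Vin72,VK78}, and six further lattices by Proposition~\ref{six}. In every other case the even sublattice is $2$-reflective by Theorem~\ref{NV}, so Lemma~\ref{nec}(i) applies. Indeed:
\begin{itemize}
\item In rows 2--4 the even sublattices are $D_{14-2s}\oplus sA_1\oplus[-2]$ (with $D_2=2A_1$), $D_{12}\oplus U(2)$ and $D_6\oplus D_4\oplus U(2)$. They are $2$-elementary with $r+a=18$. The one of rank $10$ has a non-alternating discriminant form, so it is not $U\oplus E_8(2)$.
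\item For $I_8\oplus[-3]\simeq U\oplus A_2\oplus I_5$ we get $U\oplus A_2\oplus D_5$.
\item For $D_6^*(2)\oplus U(2)$ we get $6A_1\oplus U(2)$.
\item For $I_3\oplus[-12]$ and $[1]\oplus A_2\oplus[-4]$ we get $A_2\oplus[4]\oplus[-4]$.
\item For the first two lattices of row 13 we get $A_2\oplus U(6)$ and $2A_1\oplus U(4)$.
\item The two anisotropic lattices give case (b). For the remaining lattices, replacing $I_2$ by $2A_1$, or $I_4$ by $D_4$, gives a lattice from (a) or (c).
\end{itemize}

It remains to see that the entries are distinct. Those in row 13 have different determinants and no $1$-roots: the first does not represent $1$ modulo $3$, and the other two do not represent $1$ modulo $4$. The entries of rows 1--4 differ in $r$, in $a$, or in whether the discriminant form is alternating. The other entries are distinguished by their rank and the group $L^*/L$, apart from three pairs. For these we compare the values $x^2\bmod\Z$ on $L^*/L$.
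\begin{itemize}
\item For $I_3\oplus[-8]$ and $[1]\oplus T$, the values on generators are $7/8$ and $5/8$.
\item For $I_3\oplus[-12]$ and $[1]\oplus A_2\oplus[-4]$, the values on elements of order $4$ are $1/4$ and $3/4$.
\item For $I_3\oplus U(4)$ all values lie in $\frac12\Z$, whereas for $[1]\oplus A_3\oplus[-4]$ they do not.
\end{itemize}
The theorem is proved.
\end{proof}

\end{document}
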